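\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\epA}{\ep_{\mathrm A}}
\newcommand{\epM}{\ep_{\mathrm M}}
\newcommand{\pa}{\partial}
\newcommand{\vV}{\mathbf V}
\newcommand{\av}{\operatorname{av}}
\newcommand{\sw}{\mathsf w}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sg}{\mathsf g}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\bH}{\mathbb H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Failure of Uniform Existence for the Low Mach and Alfv\'en Number
Three-Scale Singular Limit of Compressible Ideal Magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

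\begin{abstract}
The uniform existence theorem for the low Mach and Alfv\'en number limit of isentropic ideal
magnetohydrodynamics is shown to be false for initial data that are not well prepared. On a
Baire-generic periodic box there are initial data tending to zero in any given Sobolev norm whose
lifespans tend to zero. This occurs although the ratio of the two small parameters is only
logarithmically small, whereas for a fixed ratio the Klainerman--Majda theorem gives a uniform
lifespan for all bounded data. The breakdown is caused by the resonant decay of a fast wave into an
Alfv\'en wave and a slow wave on thin flux sheets, where the slow wave steepens into a shock. The proof
combines an asymptotic expansion valid up to the singular time with a new energy estimate, which is
used to solve the equations backwards from the singularity.
\end{abstract}

\section{Introduction}

Consider symmetric hyperbolic systems
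\begin{equation}\label{eq:general}
A_0(\epM\vV)\vV_t+\sum_{i=1}^dA_i(\vV)\vV_{x_i}=\tfrac1{\epA}\cL_{\mathrm A}\vV+\tfrac1{\epM}\cL_{\mathrm M}\vV
\end{equation}
whose large operators are skew-adjoint and have constant coefficients. If the ratio
$\mu:=\epA/\epM$ is bounded below, then all initial data bounded in $H^n$, $n>\frac d2+1$, yield
solutions on a time interval independent of the small parameters \cite{KM81}. If $\mu\to0$ there are
three time scales. In that case Cheng, Ju and Schochet \cite{CJS18,CJS21} proved uniform existence
under the hypotheses
\begin{equation}\label{eq:CJS}
\epA\ge c\,\epM^{1+\frac1{n-1}},\qquad
\|(\epA^{-1}\cL_{\mathrm A}+\epM^{-1}\cL_{\mathrm M})\vV^0\|_{n-1}\le C,
\end{equation}
where $\|\ \|_n$ is the $H^n$ norm.

The second hypothesis says that the data are well prepared, and the two-scale existence theorem does
not need it. An example in \cite[\S2]{CJS18} shows that without it Sobolev norms can become unbounded,
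but the solutions in that example are global. Schochet and Xu \cite{SX22} removed the hypothesis for a
special class of systems. The question has remained open for the system that motivated the theory,
namely compressible ideal magnetohydrodynamics (MHD):
\begin{equation}\label{eq:MHD}
\begin{gathered}
\rho_t+\nabla\cdot(\rho\mathbf u)=0,\qquad
\rho(\mathbf u_t+\mathbf u\cdot\nabla\mathbf u)+\epM^{-2}\nabla p(\rho)+\epA^{-2}B\times(\nabla\times B)=0,\\
B_t=\nabla\times(\mathbf u\times B),\qquad\nabla\cdot B=0 .
\end{gathered}
\end{equation}
The small Alfv\'en number limit of this system with general data goes back to \cite{KM81} and
\cite[p.~72]{Ma84}, and is listed as open in \cite{JRZ}. In this paper we show that when the Mach
number is also small the time of existence need not be uniform.

As in \cite{CJS21}, write $\rho=1+\epM r$ and $B=e_z+\epA\mathbf b$, so that
$\vV=(r,\mathbf u,\mathbf b)$ solves a system of the form \eqref{eq:general}. The pressure law is smooth
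and satisfies
\begin{equation}\label{eq:p}
p'(1)=1,\qquad p''(1)\ne-2 .
\end{equation}
The first condition is a normalization. The second is genuine nonlinearity of sound waves, and holds for
all polytropic gases. The domain is the torus with periods $L_1,L_2,L_3$ in $x,y,z$, and $T^*(\vV^0)$
denotes the maximal time of existence of the solution in $H^n$.

\begin{thm}\label{thm:main}
Assume \eqref{eq:p} and fix $L_1,L_3>0$. There is a dense $G_\delta$ set of periods $L_2\in(0,\infty)$
for which the following holds. For every integer $n\ge3$ there are a sequence of parameters
$(\epA,\epM)\to0$ and a sequence of initial data $\vV^0\in H^n$ with $\nabla\cdot\mathbf b^0=0$ having
these properties.
\begin{description}
\item[Parameters.] The ratio $\mu$ tends to zero, and
$\epA\ge\epM\,\big(\log\frac1{\epM}\big)^{-2-o(1)}$.
\item[Initial Data.] $\|\vV^0\|_n\to0$.
\item[Lifespan.] $T^*(\vV^0)\to0$.
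\end{description}
\end{thm}

These parameters satisfy the first condition of \eqref{eq:CJS}, whatever $n$ is. Hence the second
condition cannot be dropped from the existence theorem of \cite{CJS21}, even if no uniform bounds are
asked for. Likewise, the condition $\mu\ge c$ in the Klainerman--Majda theorem cannot be relaxed to
$\mu\ge(\log\frac1{\epM})^{-3}$.

The restriction on $L_2$ comes from a resonance condition on the angle between the applied field and
one wave vector. The theorem does not decide what happens on a particular box such as the cube. Nor does
it cover the case of a fixed Mach number, or exact power laws between $\epA$ and $\epM$.

The initial data are a plane fast wave of amplitude $\eta$, whose own lifespan is of order $1/\eta$, plus
a perturbation whose size is a high power of $\epA$. At resonance the fast wave amplifies an Alfv\'en wave
and a slow wave at a rate of order $\eta\mu^{-1/2}$. Those two waves travel along field lines, so they
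can be confined to thin flux sheets. There they grow large without depleting the fast wave, and the slow
wave breaks at a time of order $\eta^{-1}\mu^{1/2}\log\frac1{\epA}$. The resonance is set up in
\S\ref{sec:large}, and approximate solutions valid up to the breaking time are constructed in
\S\ref{sec:approx}.

The main difficulty is to pass to exact solutions, since the standard energy estimate allows errors to
grow faster than any power of $1/\epA$. In \S\ref{sec:stab} we obtain an estimate with only polynomial
loss. It uses flux coordinates, in which no derivatives of the coefficients across the sheets appear,
and a second energy that cancels the effect of the large oscillations on the slow modes. The proof of
Theorem~\ref{thm:main} is completed at the end of that section.

Several ingredients come from earlier work. The decay instability is classical in plasma physics
\cite{GO63,Ku01}, and the reduced system \eqref{eq:red} is of the type derived by Majda and Rosales
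\cite{MR84}. Representing a singular solution by smooth functions of degenerate coordinates is
Alinhac's geometric blowup \cite{Al95}. The use of high-order approximations to overcome a crude growth
bound follows Grenier \cite{Gr00}, and solving backwards from a singularity follows Merle \cite{Me90}.
The recent work \cite{DDM} studies the creation of small spatial scales in three-scale systems and proves
uniform existence for prepared data. We know of no earlier result in which the lifespan of solutions of
\eqref{eq:MHD} with bounded data tends to zero.

\section{Analysis of the Large Operator}\label{sec:large}

From now on $\ep:=\epA$ and $K:=1/\mu$. We use the fast time $\tau=t/\ep$ and the velocity
$v=\ep\mathbf u$. In these variables the Alfv\'en speed is $1$, the sound speed is $\mu$, and $\ep$ only
measures the size of the data. Put
\[
\alpha=L_2(L_2^2+L_3^2)^{-1/2},\qquad\beta=\sqrt{1-\alpha^2},\qquad s=\alpha z+\beta y,\qquad y'=\beta z-\alpha y .
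\]
Our solutions will be independent of $y'$ and periodic in $s$ and $x$. Fix a rational
$\alpha_*\in(0,1)$, let $k_0=\alpha_*/(1+\alpha_*)$ and $k_1=1-k_0$, and let $n_*$ be their common
denominator. We take $\alpha$ near $\alpha_*$, and dilate space and time so that the period in $s$ is
$2\pi n_*$. This changes norms and times by bounded factors.

Label the magnetic surfaces by the flux function $\psi$, and write them as $x=x(\tau,s,\psi)$. Define
$U=(N,P,\zeta_1,\zeta_2,M_1,M_2,h)$ by
\begin{equation}\label{eq:U}
(B_x,B_s,B_{y'})=\tfrac\alpha h(\zeta_1,1,\zeta_2),\qquad N=\rho h,\qquad M=N(v_x,v_{y'}),\qquad
P=v_s+\zeta\cdot M/N .
\end{equation}
In these variables the energy density is
\[
E(U)=\tfrac12N|v|^2+\frac{\alpha^2(1+|\zeta|^2)}{2h}+\mu^2N\,e(N/h),\qquad e'(\rho)=p(\rho)/\rho^2 .
\]
As shown in \S\ref{sec:deriv}, the MHD system becomes
\begin{equation}\label{eq:flux}
N_\tau=-\pa_sE_P,\quad P_\tau=-\pa_sE_N,\quad\zeta_\tau=\pa_sE_M,\quad
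M_\tau=\pa_sE_\zeta+(\pa_\psi E_h,0),\quad h_\tau=\pa_\psi E_{M_1},
\end{equation}
together with the constraint that
\begin{equation}\label{eq:varpi}
\varpi:=E_{M_1}\,d\tau+\zeta_1\,ds+h\,d\psi\quad\text{equals $dx$, with $x-\psi$ periodic.}
\end{equation}
We write \eqref{eq:flux} as $U_\tau=JE'(U)$, where $J=J_1\pa_s+J_2\pa_\psi$ and the $J_i$ are constant
symmetric matrices.

Let $U_*$ be the state $\rho=1$, $v=0$, $B=e_z$, and let $H_*=E''(U_*)$. For a variation $W$ of $U$,
denote the induced variations at $U_*$ by $\dot\rho,\dot v,\dot B$. We measure variations by
$|W|^2:=H_*W\cdot W$, and $\|W\|$ is the corresponding $L^2$ norm. The large operator is
$\cL_*:=JH_*$, acting on the space $\mathcal H$ defined by $\pa_sW_h=\pa_\psi W_{\zeta_1}$.

\begin{lem}\label{lem:modes}
The following hold uniformly for small $\mu$.
\begin{enumerate}
\item $|W|^2=|\dot v|^2+|\dot B|^2+\mu^2\dot\rho^2$. This is comparable to $\mu^2W_N^2$ plus the sum of the
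squares of the other components.
\item On the Fourier mode $e^{i(ks+l\psi)}$ with $k\ne0$, the eigenvalues $i\lambda$ of $\cL_*$ are
\[
\lambda=\pm\sqrt{k^2+l^2}\,(1+O(\mu^2))\ \ \text{(fast)},\qquad
\lambda=\pm\alpha k\ \ \text{(Alfv\'en)},\qquad
\lambda=\pm\mu\alpha k\,(1+O(\mu^2))\ \ \text{(slow)}.
\]
For $k=0$ there are only fast modes and modes with $\lambda=0$, which we call static.
\item Slow modes satisfy $\mu W_N=\mp\dot v_z+O(\mu)|W|$ and $\dot v=\dot v_ze_z+O(\mu)|W|$. Fast and
Alfv\'en modes satisfy $|W_N|\le C|W|$.
\item With $\mathfrak q(v,v'):=2v_zv_z'+\frac\beta\alpha(v_yv_z'+v_zv_y')-v\cdot v'$,
\begin{equation}\label{eq:E3}
E'''(U_*)(W^1,W^2,W^3)=\sum_{\rm cyclic}W_N^1\,\mathfrak q(\dot v^2,\dot v^3)
+\mu^2(p''(1)-1)W^1_NW^2_NW^3_N+O(|W^1||W^2||W^3|).
\end{equation}
In particular $E'''(U_*)$ has norm at most $CK$.
\end{enumerate}
\end{lem}

\begin{proof}
The first part follows by differentiating $E$ twice. On $\mathcal H$ the equation $W_\tau=\cL_*W$ is
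the linearized MHD system. Its dispersion relation is $\lambda^2=\alpha^2k^2$ or
\begin{equation}\label{eq:disp}
\lambda^4-(1+\mu^2)(k^2+l^2)\lambda^2+\mu^2\alpha^2k^2(k^2+l^2)=0,
\end{equation}
which gives the second part. The third follows from the linearized equations
\[
\lambda W_N=-k\dot v_s,\qquad\lambda\dot v_z=-\mu^2\alpha k\dot\rho,
\]
and from the momentum equation perpendicular to $e_z$, which gives
$|\dot v-\dot v_ze_z|\le C\mu|W|$ for slow modes. For the last part, only derivatives with respect to $N$
need attention. We have $E_N=v_sP-\frac12|v|^2+\mu^2(e+p/\rho)$, and at $U_*$ the variations of $P$ and
$v_s$ are $\dot v_z/\alpha$ and $\alpha\dot v_z+\beta\dot v_y$.
\end{proof}

Two one-dimensional systems describe the waves that will interact. Set $\zeta_1=M_1=0$ and
$Y=(N,P,\zeta_2,M_2)$, so that $Y_\tau=\sJ\pa_sE_Y$ with a constant matrix $\sJ$.

Plane waves have $h\equiv1$. Their speeds are $\pm c_0$ and $\pm\alpha\mu/c_0$, where $c_0$ is the largest
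root of \eqref{eq:disp} for $(k,l)=(1,0)$. The fast family is genuinely nonlinear, uniformly for small
$\mu$. Let $\mathcal Y(\cdot)$ be its integral curve through $U_*$, parametrized so that the speed at
$\mathcal Y(\epsilon)$ is $c_0+\epsilon$, and let $r_0=\mathcal Y'(0)$.

On a thin sheet it is instead the total pressure $q=-E_h$ that is prescribed. Let
$G(Y,q)=\min_h(E+qh)$, so that $G_Y=E_Y$ and $G_q=h$. The speeds of $Y_\tau=\sJ\pa_sG_Y$ at constant $q$ are
the limits of $-\lambda/k$ as $l\to\infty$, namely
\[
c_1=-\alpha,\qquad c_2=\alpha\mu(1+\mu^2)^{-1/2},\qquad c_3=\alpha,\qquad c_4=-c_2 .
\]
Let $r_1,\dots,r_4$ be corresponding eigenvectors with $|r_i|=1$. Each $r_i$, $0\le i\le4$, is understood
to include the accompanying variations of $h$ and $q$. On such variations the third derivatives of $G$
and $E$ coincide.

\begin{lem}\label{lem:coupling}
At $U_*$ we have $E'''(r_1,r_1,r_1)=0$. The number $\gamma:=c_2E'''(r_2,r_2,r_2)$ has a nonzero limit as
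$\mu\to0$. For a suitable sign of $r_1$, the number $g:=E'''(r_0,r_1,r_2)$ satisfies $cK\le g\le CK$.
\end{lem}

\begin{proof}
The derivative of the speed $c_1$ along $r_1$ is $c_1E'''(r_1,r_1,r_1)$. It vanishes, because the waves
in which $\rho$ and $|B|$ are constant and $v=B-e_z$ have constant speed. By Lemma~\ref{lem:modes}, $r_2$
has $\dot v=e_z/\sqrt2+O(\mu)$ and $N$-component $K/\sqrt2+O(1)$, up to sign. So \eqref{eq:E3} gives
$|\gamma|\to2^{-3/2}\alpha|2+p''(1)|\ne0$. The velocities of $r_0$ and $r_1$ are, up to $O(\mu)$, nonzero
multiples of $e_y$. Since $\mathfrak q(e_y,e_y)=-1$, \eqref{eq:E3} gives the claim for $g$.
\end{proof}

We impose the resonance condition
\begin{equation}\label{eq:res}
\omega:=k_0(c_0-c_2)=k_1(\alpha+c_2).
\end{equation}
By the implicit function theorem it determines an analytic function $\alpha=\alpha(\mu)$ with
$\alpha(0)=\alpha_*$. In terms of $\theta=s-c_2\tau$ and $\varphi=\omega\tau$, the phases of the fast wave
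and the Alfv\'en wave are then
\[
\theta_0=k_0(s-c_0\tau)=k_0\theta-\varphi,\qquad\theta_1=-k_1(s+\alpha\tau)=-k_1\theta-\varphi,
\qquad\text{so that}\quad\theta_0=\theta_1+\theta .
\]

\begin{lem}\label{lem:dioph}
There is a sequence $\mu\to0$ along which each of the five remaining speeds
$c\in\{c_3,c_4,-c_0,\pm\alpha\mu/c_0\}$ satisfies
$|k(c-c_2)-j\omega|\ge\mu^{C}k^{-2}$ for all $j\in\mathbb Z$ and $0\ne k\in\mathbb Z/n_*$.
\end{lem}

\begin{proof}
Each function $(c-c_2)/\omega$ is analytic near $\mu=0$, and is nonconstant by \eqref{eq:res} and
$c_0^2<1+\mu^2$. So for some $d$ its derivative is at least $\mu_0^d$ in absolute value on
$[\mu_0/2,\mu_0]$, for all small $\mu_0$. The excluded subset of that interval has measure
$O(\mu_0^{C-d})$, and we take $C=d+2$.
\end{proof}

Henceforth $\mu$ is a sufficiently small member of this sequence.

\section{Approximate Solutions}\label{sec:approx}

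Fix $n\ge3$ and $\eta,T>0$ with $\eta T$ small. Constants $c,C$ may depend on these numbers, on $p$, on
$\alpha_*$ and on $L_1,L_3$. They do not depend on $\mu$ or on the order of approximation. The notation
$O^*(\cdot)$ is used for bounds that hold for a function and each of its derivatives up to a factor that
is a power of $K$. That power may depend on the derivative and on the order of approximation. Since $K$
will be logarithmic in $\ep$, such factors affect only how small $\mu$ must be.

\subsection{The reduced system}

Let $f(t,\theta_0)=\sum f_j(t)\sin j\theta_0$ solve $f_t+k_0ff_{\theta_0}=0$ with
$f(0)=\eta\sin\theta_0$. Then $Y^f:=\mathcal Y(\ep f)$ with $h=1$ is an exact solution of \eqref{eq:flux}.
Call it $U^f$, and call its total pressure $q^f$. Put $b_j=jf_j/\eta$. Because $\eta T$ is small, the
$b_j$ decay rapidly in $j$ uniformly on $[0,T]$, and
\begin{equation}\label{eq:bj}
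\tfrac12\le b_1\le2,\qquad\sum_{j\ge2}j^4\sup_tb_j^2\le\tfrac18 .
\end{equation}
Let $\Gamma=\frac12g\eta\sqrt{\alpha k_1c_2}$, which is comparable to $\sqrt K$, and let $Q=3n+2$. Define
$\ep$ and a weight $\delta$ by
\begin{equation}\label{eq:eps}
4Q\log\tfrac1\ep=\Gamma T,\qquad\delta(t)=\ep^Q\exp\Big(\Gamma\int_0^tb_1\Big).
\end{equation}
Thus $K$ is comparable to $(\log\frac1\ep)^2$, and $\delta$ reaches $1$ by the time $T/2$.

We will see in \S\ref{sec:expand} that the amplitudes $w(t,\theta)$ and $A(t,\theta_1)$ of the slow and
Alfv\'en waves on each sheet satisfy
\begin{equation}\label{eq:red}
w_t+\gamma ww_\theta+c_2g\,\pa_\theta\av_{\theta_1}\!\big[f(\theta_1+\theta)A(\theta_1)\big]=0,\qquad
A_t+\alpha k_1g\,\pa_{\theta_1}\av_\theta\!\big[f(\theta_1+\theta)w(\theta)\big]=0,
\end{equation}
where $\av$ denotes an average. Set $\sigma=\Gamma t$, $\sw=\gamma w/\Gamma$ and
$\sA=\gamma(c_2/\alpha k_1)^{1/2}A/\Gamma$. Regard $\sw$ as a function of a label $a$, with
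$\theta=\Theta(t,a)$. Then \eqref{eq:red} becomes
\begin{equation}\label{eq:lag}
\Theta_\sigma=\sw,\qquad\sw_\sigma=(\mathcal B\sA)(\Theta),\qquad\sA_\sigma=\mathcal B(\sw\circ\Theta^{-1}).
\end{equation}
Here $\mathcal B$ multiplies $\sin j\theta$ by $b_j$ and $\cos j\theta$ by $-b_j$, and annihilates
fractional harmonics. The Fourier coefficients of $\sw\circ\Theta^{-1}$ are integrals of
$\sw e^{-ij\Theta}\Theta_a$ in $a$, so \eqref{eq:lag} makes sense even when $\Theta$ is not monotone.

The sheets are labeled by $X\in\mathbb R/2\pi\mathbb Z$. Fix a smooth even function $\chi(X)\ge0$ with
maximum $1$, supported in $\{|\sin X|\ge\frac12\}$.

\begin{lem}\label{lem:red}
There are a constant $L$, times $t_0<t_+=t_0+c/\Gamma\le T$, and a solution of \eqref{eq:lag} on
$[0,t_+]$, smooth and even in $X$, with the following properties.
\begin{enumerate}
\item $\delta\le C$. The functions $\sw$, $\sA$ and $\Theta-a-L\cos X$ vanish where $\chi=0$, and they and
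each of their derivatives in $(\sigma,a,\theta_1,X)$ are $O(\delta)$.
\item $\min\Theta_a$ first vanishes at $t_0$. There is $c_*>0$ such that wherever $\Theta_a\le c_*$,
\[
\Theta_{a\sigma}=\sw_a\le-c,\qquad\Theta_{aaa}\ge c,\qquad\operatorname{dist}(a,2\pi\mathbb Z)\le\tfrac1{10}.
\]
\item $\Theta_a-\Theta_X\sin X\ge c$.
\item The linearization of \eqref{eq:lag} about this solution, with zero data and forcing $O^*(\delta)$,
has a solution that is $O^*(\delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
First take the data $\Theta=a$, $\sw=-\ep^Q\chi\sin a$, $\sA=-\ep^Q\chi\sin\theta_1$. System \eqref{eq:lag}
is an ODE in spaces of smooth functions and preserves oddness. Let $\sw_j,\sA_j$ be the sine coefficients
of $\sw\circ\Theta^{-1}$ and $\sA$. Put $F=\mathcal B\sA$, $D=\Theta_a$ and $D^0=D|_{a=0}$. We work on the
interval where $D>0$.

The sum $\sum(\sw_j^2+\sA_j^2)$ grows at a rate at most $2b_1$, since the Burgers term conserves it. Hence
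$F=O(\chi\delta)$ in every $C^k$. Integrating \eqref{eq:lag} gives the same bound for $\sw$, $\sA$ and
$\Theta-a$ while $\delta$ is bounded. Moreover
\[
(\sA_1\pm\sw_1)_\sigma=\pm b_1(\sA_1\pm\sw_1)+O(\chi\delta^2),\qquad\text{so}\qquad
\sA_1=-\chi\delta\,(1+O(\delta)).
\]

As long as $\sw\le0$ on $(0,\pi)$, the inequality $|\sin j\theta|\le j\sin\theta$ gives
$|\sw_j|\le-j\sw_1$. Then $-\sA_1$ is increasing and $|\sA_j|\le2j\sup|b_j|\,|\sA_1|$. By \eqref{eq:bj},
\[
F=-b_1|\sA_1|\Big(\sin\theta+\sum_{j\ge2}e_j\sin j\theta\Big),\qquad\sum j^3|e_j|\le\tfrac12 .
\]
So $F\le0$ on $(0,\pi)$, and the sign of $\sw$ persists. We conclude that
\begin{equation}\label{eq:F}
|\sA_1|\ge c\chi\min(\delta,1),\qquad F'(0)\le-c|\sA_1|,\qquad
F'(\theta)-F'(0)\ge c|\sA_1|(1-\cos\theta).
\end{equation}

Now $D_{\sigma\sigma}=F'(\Theta)D$. Thus $D^0$ is concave and decreasing. Where $\chi=1$, it cannot stay
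positive for more than a bounded $\sigma$-interval after $\delta$ reaches $1$. This defines $t_0$ and
shows that $\delta(t_0)\le C$.

The Wronskian $\mathcal W=D_\sigma D^0-DD^0_\sigma$ is nonnegative initially and is increasing by
\eqref{eq:F}, so $D\ge D^0$. Suppose that $D^0\le\frac12$ at some $(\sigma,X)$. Then $\chi\delta\ge c$.
A bounded time earlier there was a unit interval on which $\delta$ was comparable to a small constant, so
that $D$ and $D^0$ were close to $1$. Concavity then gives $D^0_\sigma\le-c$. Integrating
$\mathcal W_\sigma$ over that interval gives $\mathcal W\ge ca^2$ thereafter, for $|a|\le\pi$. Since
$(D/D^0)_\sigma=\mathcal W/(D^0)^2$ and $|D^0_\sigma|\le C$, it follows that $D\ge D^0+ca^2$. By the
uniform smoothness this proves the second part up to $t_0$, and hence also for a short fixed
$\sigma$-interval beyond.

In each Sobolev norm, the linearization of \eqref{eq:lag} differs by an operator of norm $O(\delta)$ from
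\[
\dot\Theta_\sigma=\dot\sw,\qquad\dot\sw_\sigma=\mathcal B\dot\sA,\qquad\dot\sA_\sigma=\mathcal B\dot\sw,
\]
and $\mathcal B$ has norm $b_1\ge\frac12$. Therefore
$\max(\|(\dot\sw,\dot\sA)\|,\frac12\|\dot\Theta\|)$ grows at a rate at most $b_1+C\delta$. As
$\int\delta\,d\sigma\le C$, the solution operator from $\sigma'$ to $\sigma$ has norm at most
$C\delta(\sigma)/\delta(\sigma')$. This gives the fourth part, because $\sigma\le C\sqrt K$. It also gives
the bounds on $X$-derivatives, whose equations have sources $O(\delta^2)$.

Finally, replace $\Theta$ by $\Theta+L\cos X$ and $\sA(\theta_1)$ by $\sA(\theta_1+L\cos X)$. This is a
symmetry of \eqref{eq:red}. It adds $L\sin^2X$ to $\Theta_a-\Theta_X\sin X$, so the third part holds when
$L$ is large.
\end{proof}

\subsection{Equations for thin sheets}

Let $\chi_0(X)\ge0$ be smooth and even, with mean $1$ and support in $\{|\sin X|\le\frac14\}$. Relate
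$\psi$ to $X$ by
\[
d\psi=\ell\varrho\,dX,\qquad\varrho=\ep^2+\chi_0,
\]
where $\ell\in[\ep,2\ep]$ is chosen so that the resulting period in $\psi$ divides the period of the box
in $x$. The sheets on which $\chi\ne0$ then fill a fraction $O(\ep^2)$ of the domain.

We seek $Y$, $q$ and $\theta=\Phi$ as smooth functions of $(t,\varphi,a,X)$ on
\[
\mathcal M=[0,t_+]\times(\mathbb R/2\pi\mathbb Z)\times(\mathbb R/2\pi n_*\mathbb Z)\times(\mathbb R/2\pi\mathbb Z).
\]
They will be even in $X$, with $\Phi-a$ periodic. Moreover $\Phi$ will differ by $O^*(\ep)$ from the
function $\Theta$ of Lemma~\ref{lem:red}, and will equal $a+L\cos X$ near the support of $\chi_0$. A bar
denotes a derivative in the variables $(t,\varphi,\theta,X)$. Thus
\[
\bar\pa_s=\Phi_a^{-1}\pa_a,\qquad\bar\pa_X=\pa_X-\Phi_X\bar\pa_s,\qquad
\bar\pa_\tau=\omega\bar\pa_\varphi+\ep\bar\pa_t-c_2\bar\pa_s .
\]
These operators are singular where $\Phi_a=0$, but their products with $\Phi_a$ are smooth.

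By Lemma~\ref{lem:red}(3), $\Phi$ increases at a uniform rate along the vector field
$\pa_a-\sin X\,\pa_X$. Hence, for fixed $(t,\varphi)$, each level set of $\Phi$ in the $(a,X)$ cylinder is
a circle, which the flow of that field maps onto $\{a=0\}$ with bounded distortion. So integration along
level sets preserves smoothness and $O^*$ bounds, even where $\Phi_a$ vanishes. Let $\la\cdot\ra$ and
$\la\cdot\ra_0$ be the averages along level sets with respect to $\varrho\,dX$ and $\chi_0\,dX$. The second
involves only the region where $\Phi$ is fixed and nonsingular.

Given $(\Phi,Y,q)$, put $h=G_q(Y,q)$ and $x=\psi+\ell\xi$, where $\xi$ is the odd function with
$d\xi=\varrho(h-\la h\ra)\,dX$ along level sets. The form $d\xi-\varrho(h-\la h\ra)\,dX$ on the $(a,X)$
cylinder is a smooth multiple of $d\Phi$. Therefore $\bar\pa_s\xi$ and $\bar\pa_\tau\xi$ are smooth on
$\mathcal M$. Define $\zeta_1$ and $M_1$ by
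\[
\zeta_1=\ell\,\bar\pa_s\xi,\qquad E_{M_1}=\ell\,\bar\pa_\tau\xi .
\]
Then \eqref{eq:varpi} holds if $\la h\ra=1$, and it implies the equations for $\zeta_1$ and $h$.

When $(Y,q)$ is within $O^*(\ep)$ of the rest state, $\zeta_1$ and $M_1$ are $O^*(\ep^2)$. Since $E$ is even
in $(\zeta_1,M_1)$, the equations for $Y$ and $M_1$ and the condition $\la h\ra=1$ take the form
\begin{equation}\label{eq:sheet}
\Phi_a\big[\bar\pa_\tau Y-\sJ\bar\pa_sG_Y(Y,q)\big]=\ep^3\mathcal E_1,\qquad
\Phi_a\bar\pa_Xq=\ep^3\mathcal E_2,\qquad\la G_q(Y,q)\ra_0-1=\ep^3\mathcal E_3 .
\end{equation}
The $\mathcal E_i$ depend smoothly on $\ep$, on $\Phi$, and on the deviation of $(Y,q)$ from rest divided by
$\ep$, through finitely many derivatives and integrals along level sets. The term $\mathcal E_2$ is odd in
$X$.

\subsection{Expansion to all orders}\label{sec:expand}

We use the ansatz
\begin{equation}\label{eq:ansatz}
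(Y,q)=(Y^f,q^f)+\ep\big[\tilde f r_0+Ar_1+wr_2+(y^0,q^0)\big]+\ep^2(y',q'),\qquad\Phi=\Theta+\ep\Phi'.
\end{equation}
Here $\tilde f=\tilde f(t,\theta_0)$ and $A=A(t,\theta_1,X)$, and the phases $\theta_0,\theta_1$ are
evaluated at $\theta=\Phi$ wherever they occur. The functions $w$ and $\Theta$ depend on $(t,a,X)$, while
$y^0=y^0(t,X)$ and $q^0=q^0(t)$. The primed functions are arbitrary functions on $\mathcal M$. We require
\begin{equation}\label{eq:side}
\la A\ra_0=\la w\ra_0=0,\qquad G_{qY}\la y^0\ra_0+G_{qq}q^0=0,
\end{equation}
where derivatives of $G$ without arguments are taken at the rest state.

Write $\cU=(\tilde f,A,w,y^0,q^0,\Theta)$ and $\cU'=(y',q',\Phi')$. The terms of order $\ep$ in
\eqref{eq:sheet} cancel, and division by $\ep^2$ gives
\begin{equation}\label{eq:formal}
\mathbb L_{\cU}\,\cU'+\mathcal N(\cU)+\ep\,\mathcal E(\cU,\cU',\ep)=0,
\end{equation}
where $\mathcal N$ consists of the $t$-derivatives and the quadratic terms, and
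\[
\mathbb L_{\cU}\,\cU'=\Big(\omega\Theta_ay'_\varphi-\omega w_a\Phi'_\varphi r_2
-\pa_a\big[(c_2+\sJ G_{YY})y'+\sJ G_{Yq}q'\big],\ \ \Theta_aq'_X-\Theta_Xq'_a,\ \
\la G_{qY}y'+G_{qq}q'\ra_0\Big).
\]
Because $U^f$ is an exact solution, all terms in \eqref{eq:formal} vanish when the amplitudes
$\tilde f,A,w,y^0,q^0,y',q'$ do, whatever $\Theta$ and $\Phi'$ are.

\begin{lem}\label{lem:L}
Let $(\Theta,w)$ be close to the solution in Lemma~\ref{lem:red}. There is a linear map $\Pi_\cU$ with
$\Pi_\cU\mathbb L_\cU=0$ such that $\mathbb L_\cU\cU'=R$ has a solution whenever $R_1$ is even in $X$, $R_2$
is odd, and $\Pi_\cU R=0$. If $R=O^*(\delta)$ then $\cU'=O^*(\delta)$, and $\Phi'$ vanishes where $w_a$ does.
\end{lem}

\begin{proof}
Since $R_2$ is odd, the second equation can be integrated along the level sets of $\Theta$. Subtracting
its solution with $\la q'\ra_0=0$, we may assume that $R_2=0$ and that $q'$ depends only on
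$(t,\varphi,\theta)$.

Next apply $\la\cdot\ra_0$ to the first equation, and eliminate $q'$ by means of the third. This gives the
linearized plane wave system for $\la y'\ra_0$, with speeds $\pm c_0$ and $\pm\alpha\mu/c_0$. By
Lemma~\ref{lem:dioph} it can be solved by Fourier series in $(\varphi,\theta)$. The only obstructions are
the mean of the right side and the harmonics $e^{ij\theta_0}$ of its $r_0$-component.

Subtract the averaged equation from the first equation, which removes $q'$. Let $y_i$ and $\tilde R_i$ be
the $r_i$-components of $y'-\la y'\ra_0$ and of the new right side. For $i\ne2$,
\[
\big(\omega\Theta_a\pa_\varphi+(c_i-c_2)\pa_a\big)y_i=\tilde R_i .
\]
Replacing $\varphi$ by $\varphi-\omega(\Theta-a)/(c_i-c_2)$ makes the coefficients constant. The only
obstructions are the mean of $\tilde R_i$ and, for $i=1$, its integrals against $e^{ij\theta_1}$. For $i=2$
the equation is $\omega\pa_\varphi(\Theta_ay_2-w_a\Phi')=\tilde R_2$. If $\av_\varphi\tilde R_2=0$, it is
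solved by
\begin{equation}\label{eq:Phi1}
(y_2,\Phi')=\frac{(\Theta_a,-w_a)}{\omega(\Theta_a^2+w_a^2)}\,\pa_\varphi^{-1}\tilde R_2,
\end{equation}
where the denominator is bounded below by Lemma~\ref{lem:red}(2). The averages $\la y_i\ra_0$ solve the
homogeneous equations, so they may be subtracted. Let $\Pi_\cU R$ be the collection of obstructions listed.
\end{proof}

\begin{lem}\label{lem:series}
Equation \eqref{eq:formal} has a formal solution $\cU=\sum\ep^k\cU_k$, $\cU'=\sum\ep^k\cU'_k$ in which
$\cU_0$ is given by Lemma~\ref{lem:red}, with $\tilde f=y^0=q^0=0$. All other terms are $O^*(\delta)$.
\end{lem}

\begin{proof}
We first compute $\Pi_\cU\mathcal N(\cU)$. The $r_i$-component of the quadratic terms is
$\frac12c_i\pa_aE'''(r_i,y,y)$, where $y$ is the coefficient of $\ep$ in $(Y,q)$. Since
$\theta_0=\theta_1+\theta$, among products of waves with zero mean only $fw$ and $A^2$ contain nonconstant
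functions of $\theta_1$ alone. Only $fA$ and $w^2$ contain nonconstant functions of $\theta$ alone. The
coefficient of $A^2$ vanishes by Lemma~\ref{lem:coupling}. So the Alfv\'en and slow obstructions are the
two equations \eqref{eq:red}, the slow one in the form
\begin{equation}\label{eq:density}
\Theta_a\big[\sw_\sigma-(\mathcal B\sA)(\Theta)\big]-\sw_a\big[\Theta_\sigma-\sw\big]=0 .
\end{equation}
The other obstructions vanish at $\cU_0$, because $w$ and $A$ have zero means and vanish on the support of
$\chi_0$. Hence Lemma~\ref{lem:L} yields $\cU_0'$.

At order $k\ge1$ the equation is
\[
\mathbb L_{\cU_0}\cU'_k+(D\mathbb L\,\cU_k)\,\cU_0'+D\mathcal N\,\cU_k=F_k,
\]
where $F_k$ is determined by earlier terms. Each term of $F_k$ contains an amplitude, so
$F_k=O^*(\delta)$. Differentiating the identity $\Pi_\cU\mathbb L_\cU=0$ shows that the solvability condition
is $D(\Pi\mathcal N)\,\cU_k=\Pi F_k$. We solve this linear system with zero initial data. It is
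triangular.

First, the means over $(\varphi,a)$ give $\pa_ty_k^0$, and \eqref{eq:side} gives $q^0_k$. Second, the
harmonics $e^{ij\theta_0}$ give the linearized Burgers equation for $\tilde f_k$, with a source depending on
$y_k^0$. The unknowns $A_k,w_k$ do not enter it, by \eqref{eq:side}. Since $\delta$ is increasing, both
solutions are $O^*(\delta)$.

Third, $(\Theta_k,w_k,A_k)$ satisfies the linearization of \eqref{eq:density} and of the equation for $A$,
with known sources of zero mean. The slow source can be written as $\Theta_aR^{(1)}-\sw_aR^{(2)}$, as in
\eqref{eq:Phi1}. It therefore suffices to solve the linearization of \eqref{eq:lag}, and
Lemma~\ref{lem:red}(4) applies.

It remains to check the side conditions. Off the support of $\chi$, the function $\Theta_k$ does not enter
the other equations, so we may cut it off to vanish near the support of $\chi_0$. There the equations for
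$(w_k,A_k)$ have coefficients independent of $X$ in the variable $\theta$, and sources with
$\la\cdot\ra_0=0$. So \eqref{eq:side} holds. Lemma~\ref{lem:L} now gives $\cU_k'$.
\end{proof}

\subsection{The first singular point}

Truncating the series and setting $t=\ep\tau$, $\varphi=\omega\tau$ gives an approximate solution until
$\Phi_a$ first vanishes. Call that time $\tau_*=t_*/\ep$, and let $(s_*,\psi_*)$ be the position of one of
the zeros. Define
\[
d=\tau_*-\tau,\qquad\Lambda=\ep^{-1}(1+d^{-1}),\qquad\Upsilon=\sqrt K+K\sqrt\delta+(t_*-t)^{-1},
\]
and let $\mathcal K_R=\{\operatorname{dist}((s,\psi),(s_*,\psi_*))\le Rd\}$. From here on $\pa^\iota$ denotes a
derivative in $(\tau,s,\psi)$. In the following theorem the parameter $\alpha$ in $E$ is allowed to differ
slightly from the resonant value, while $U_*$, $H_*$ and the $r_i$ keep their values.

\begin{thm}\label{thm:approx}
Given $\nu$, the following holds for all small $\mu$ and for all $\alpha$ in an open interval containing
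$\alpha(\mu)$. There are $t_*\le T$ and a function $U^a$ on $0\le\tau<\tau_*$ that satisfies
\eqref{eq:varpi} and has these properties.
\begin{enumerate}
\item $|\pa^\iota U^a|\le\Lambda^C$ for $|\iota|\le n+3$. The residual
$\mathcal R=U^a_\tau-JE'(U^a)$ satisfies $|\pa^\iota\mathcal R|\le\Lambda^{-\nu}$ in $\mathcal K_{10}$ for
$|\iota|\le n+2$.
\item $U^a=U_*+\ep(fr_0+Ar_1)+\tilde U$, where $A=O(K\delta)$ is given by Lemma~\ref{lem:red}, and
\begin{equation}\label{eq:struct}
|\tilde U|\le C\ep(1+K\delta),\qquad|\pa_s\tilde U|\le C\ep\Upsilon,\qquad|\pa_\tau\tilde U|\le C\ep\mu\Upsilon .
\end{equation}
\item At $\tau=0$, $|\pa^\iota(U^a-U^f)|\le\ep^2$ for spatial derivatives of order at most $n$.
\item $|\pa_sU^a|\to\infty$ along a curve of speed $o(1)$ that ends at $(\tau_*,s_*,\psi_*)$.
\end{enumerate}
\end{thm}

\begin{proof}
Truncate the series at a high order, and replace $h$ by $1+h-\la h\ra$ so that \eqref{eq:varpi} is exact.
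Then $\Phi_a\mathcal R=O^*(\ep^{\nu'})$ on $\mathcal M$, where $\nu'$ is as large as we please. This remains
true if $\alpha$ is changed by at most $\ep^{\nu'+3}$. The constraint is unaffected by that change, since
$E_{M_1}$ does not involve $\alpha$.

Let $\Theta,w$ now denote the leading terms. We claim that $t_*=t_0+O^*(\ep)$ and
\begin{equation}\label{eq:lower}
\Phi_a\ge c\min\big(1,\Gamma(t_*-t)\big).
\end{equation}
Lemma~\ref{lem:red}(2) gives the corresponding bound for $\Theta_a$ and $t_0$. Since
$\Phi-\Theta=O^*(\ep)$, it suffices to show that $\min\Phi_a$ decreases at a rate at least $c\Gamma$ whenever
it is below $\ep^{1/2}$. We have
\[
\tfrac d{dt}\Phi_a=\Theta_{at}+\omega\Phi'_{0,\varphi a}+O^*(\ep).
\]
In the equation for $\cU_0'$, the function $\tilde R_2$ has the form
$w_aR^{(1)}(t,\varphi,\Theta,X)+\Theta_aR^{(2)}$ with smooth $R^{(i)}$. Indeed the terms in which $w_a$
multiplies $w$ or $\Theta_t$ are independent of $\varphi$. By \eqref{eq:Phi1},
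$\omega\Phi'_{0,\varphi}+R^{(1)}$ is a smooth multiple of $\Theta_a$. Hence
$|\Phi'_{0,\varphi a}|\le O^*(1)(|\Theta_a|+|\Theta_{aa}|)$. At a minimum point $\Theta_{aa}=O^*(\ep)$, so this
term is negligible, while $\Theta_{at}\le-c\Gamma$. This proves \eqref{eq:lower}.

Let $P_*=(\tau_*,a_*,\psi_*)$ be the chosen zero. By Lemma~\ref{lem:jet} we can make $\Phi_a\mathcal R$
vanish at $P_*$ to any prescribed order $\kappa$. The modification is smaller than any prescribed power of
$\ep$, provided $\nu'$ is large. It does not change $\Phi$ at $\tau=\tau_*$, so \eqref{eq:lower} is
preserved.

By Lemma~\ref{lem:red}(2), $\Phi_a(\tau_*,a,\psi_*)\ge c(a-a_*)^2$ for $|a-a_*|\le\pi$. So for $d\le1$, every
point of $\mathcal K_{10}$ lies within $\ep^{-C}d^{1/3}$ of $P_*$ in the coordinates $(\tau,a,\psi)$. Each
derivative in $(\tau,s,\psi)$ costs at most a fixed power of $\Lambda$, by \eqref{eq:lower} and
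$\pa_\psi=(\ell\varrho)^{-1}\bar\pa_X$. The first part follows by choosing $\kappa$ and then $\nu'$ large.

For the second part, $\tilde U=\ep wr_2+O^*(\ep^2)$ on $\mathcal M$ and $w=O(\sqrt K\delta)$. Also
$\sqrt K/\Phi_a\le C\Upsilon$, and $\bar\pa_\tau w=-c_2w_a/\Phi_a+O^*(\ep)/\Phi_a$. The third part holds because
$\delta(0)=\ep^Q$ and each derivative at $\tau=0$ costs $O^*(\ep^{-3})$. The last part holds along
$a=a_*$, $\psi=\psi_*$, since $w_a\ne0$ at $P_*$.
\end{proof}

\section{Stability Estimates}\label{sec:stab}

\subsection{The linearized system}

Suppose that $U-U^a$ and its first derivatives are at most $\Lambda^{-3}$, and let $H=E''(U)$. Let
$\mathbb P$ be the Euclidean orthogonal projection onto $\mathcal H$. On $\mathcal H$ define
\[
\bH=\mathbb PH\mathbb P,\qquad\cL=J\bH,\qquad\sD=\bH^{-1}\bH_\tau,\qquad\la W,W'\ra_H=\int HW\cdot W' .
\]
Let $\Pi_{\le1}$ be the spectral projection of $\cL_*$ onto $|\lambda|\le1$. The term $m\sD W$ in the next
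theorem is the one that arises when the equations are differentiated $m$ times in $\tau$.

\begin{thm}\label{thm:lin}
Let $0\le m\le n+2$. If $W\in\mathcal H$ vanishes near $\tau_*$ and
$W_\tau=\cL W+m\sD W+\sg$, then
\[
\|W(\tau)\|\le\int_\tau^{\tau_*}\Lambda^C\big(\|\sg\|+m\|\Pi_{\le1}W\|\big)\,d\tau' .
\]
\end{thm}

By \eqref{eq:eps} and $\int\sqrt\delta\,dt\le C/\Gamma$,
\begin{equation}\label{eq:gronwall}
\exp\Big(C\int_\tau^{\tau'}\ep\Upsilon\Big)\le e^{C\sqrt K}\Big(\frac{d(\tau)}{d(\tau')}\Big)^C\le\Lambda(\tau')^{C}.
\end{equation}
So growth at the rate $\ep\Upsilon$ is acceptable. However, \eqref{eq:E3} and \eqref{eq:struct} only give
\begin{equation}\label{eq:crude}
\|\sD\|+\|\bH^{-1}\bH_s\|\le C\ep K\Upsilon,\qquad\|H-H_*\|\le C\ep K(1+K\delta).
\end{equation}
To gain the missing factor of $\mu$ we use the structure of $\sD$. Let $v^o$ be the velocity of
$\ep(fr_0+Ar_1)$, so that $|\pa_\tau v^o|\le C\ep\Upsilon$. The same two estimates give
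\begin{equation}\label{eq:D}
\la\sD W,W'\ra_H=\int\big[W_N\,\mathfrak q(\pa_\tau v^o,\dot v')+W'_N\,\mathfrak q(\pa_\tau v^o,\dot v)\big]
+O(\ep\Upsilon)\|W\|\|W'\| .
\end{equation}
Write $W=S+F$, where $S=S_++S_-$ is the sum of the slow modes of the two signs in
Lemma~\ref{lem:modes}, and put $W^0=\av_sW_N$. By the third part of that lemma,
$\|F_N-W^0\|\le C\|W\|$, and the two leading terms of $\la\sD S_+,S_-\ra_H$ cancel. Thus
\begin{equation}\label{eq:blocks}
\la\sD S_+,S_-\ra_H\equiv0,\qquad\la\sD F,F\ra_H\equiv0,\qquad
\la\sD F,S\ra_H\equiv\mathcal I:=\int S_N\,\mathfrak q(\pa_\tau v^o,\dot v(F)).
\end{equation}
Here and below $\equiv$ denotes equality up to errors bounded by
$C(\ep\Upsilon\|W\|+\ep K^C\|W^0\|+\|\sg\|)\|W\|$. The term $\la\sD S,S\ra_H$ will be removed by a second
energy, and the term $\mathcal I$ by integration by parts in time.

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
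\emph{The modified energy.} The symbol $kJ_1+lJ_2$ has the eigenvalues $\pm k$, $\pm\sqrt{k^2+l^2}$ and $0$,
and for $k\ne0$ its range is the corresponding mode of $\mathcal H$. Hence $\mathcal T:=\pa_sJ^{-1}$, taken
to be zero when $k=0$, is a bounded symmetric operator on $\mathcal H$ with constant coefficients. The
operator $\cC=\mu\alpha\,\bH^{-1}\mathcal T$ is self-adjoint for $\la\ ,\ \ra_H$, and
\[
\cC_\tau=-\sD\cC,\qquad[\cC,\cL]=\mu\alpha\,\bH^{-1}\bH_s=O(\ep\Upsilon).
\]
At $U_*$ its eigenvalues are $\mu\alpha k/\lambda$. Therefore $\cC W=S_+-S_-+O(\mu)\|W\|$. By
\eqref{eq:crude}, this $O(\mu)$ error may be ignored in any term containing $\sD$.

Since $\cL$ is skew-adjoint for $\la\ ,\ \ra_H$, we have
$\frac d{d\tau}\|W\|_H^2\equiv(2m+1)\la\sD W,W\ra_H$. Also, by \eqref{eq:blocks},
\begin{align*}
\tfrac d{d\tau}\|\cC^{m+1}W\|_H^2
&\equiv\la\sD\cC^{m+1}W,\cC^{m+1}W\ra_H-2\sum_{i=0}^m\la\sD\cC^{m+1-i}W,\cC^{m+1+i}W\ra_H
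+2m\la\sD W,\cC^{2m+2}W\ra_H\\
&\equiv-\la\sD S,S\ra_H+2m\,\mathcal I .
\end{align*}
The slow terms thus cancel in $\mathcal Z^2:=\|W\|_H^2+(2m+1)\|\cC^{m+1}W\|_H^2$, which is comparable to
$\|W\|^2$. We obtain
\begin{equation}\label{eq:Z}
\tfrac d{d\tau}\mathcal Z^2\equiv(2m+1)(2m+2)\,\mathcal I .
\end{equation}

\emph{Nonresonant terms.} Expand $v^o$ in the harmonics $e^{ij\theta_0}$ and $e^{ij\theta_1}$, $j\ne0$, and
expand $S$ and $F$ in eigenfunctions of $\cL_*$. By smoothness, the harmonics with $|j|>\sqrt K$ and the
$t$-derivatives of $f$ and $A$ contribute negligibly to $\mathcal I$. Each remaining term couples a slow
mode $(k,l,\lambda)$ to a mode $(k',l',\lambda')$ of $F$, with $|k-k'|\le|j|$. It oscillates with the
frequency
\[
\Omega=\lambda-\lambda'-jk_0c_0\qquad\text{or}\qquad\Omega=\lambda-\lambda'-jk_1\alpha .
\]
The coefficients in the $\psi$-Fourier series of $A$ have a bounded sum after division by $K\delta$, since
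$\psi$ is an affine function of $X$ on each interval where $|\sin X|>\frac14$. So the matrix of these
couplings has absolute row and column sums at most $\ep K^C$.

Call a term nonresonant if $|\Omega|\ge K^{-2}(1+|\lambda|+|\lambda'|)$. Dividing each such term by $i\Omega$
and summing gives a quadratic form $\mathcal Q$ with $|\mathcal Q|\le\ep K^C\|W\|^2$. To differentiate
$\mathcal Q$, write the equation as
\[
W_\tau=\cL_*(W+W^1)+m\sD W+\sg,\qquad\|W^1\|\le C\|H-H_*\|\,\|W\| .
\]
The terms containing $W^1$ carry a factor $\lambda/\Omega$ or $\lambda'/\Omega$, so they are
$O(\ep^2K^C)\|W\|^2$ with no loss of derivatives. Hence the sum of the nonresonant terms is
$\equiv\frac d{d\tau}\mathcal Q$, and it can be absorbed by a negligible change of $\mathcal Z$.

By Lemma~\ref{lem:modes}, all terms with $|k|\ge C_0|j|$ are nonresonant if $C_0$ is a large constant.
Consider the terms containing $A$ with $|k|<C_0|j|$, for which $c\mu\le|\lambda|\le C\sqrt\mu$. There are
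three cases.
\begin{itemize}
\item If the mode of $F$ is Alfv\'en or static, then $\lambda'+jk_1\alpha\in\alpha\mathbb Z/n_*$. So
$|\Omega|\ge c\mu$ and the term is nonresonant.
\item If it is fast and $l'\ne0$, then $|\lambda'|\ge c/\ep$ and the term is nonresonant.
\item The fast modes with $l'=0$ are independent of $\psi$. Since $A$ is supported in a fraction
$O(\ep^2)$ of the period in $\psi$, their total contribution is $O(\ep^2K^C)\|W\|^2$.
\end{itemize}
Only the terms containing $f$ with $|k|<C_0|j|$ remain. Their sum is at most
$C\ep K\|S^\flat\|\|W\|$, where $S^\flat=(1-\pa_s^2)^{-1/2}S$. We have shown that the modified
$\mathcal Z$ satisfies
\begin{equation}\label{eq:Z2}
|\mathcal Z_\tau|\le C\big(\ep\Upsilon\mathcal Z+\ep K\|S^\flat\|+\ep K^C\|W^0\|+\|\sg\|\big).
\end{equation}

\emph{Resonant terms.} We have $\|S^\flat\|\le C\mu\|W\|+\|\Pi_{\le1}W\|$, and
$\|W^0\|\le CK\|\Pi_{\le1}W\|$ because only static modes contribute to $W^0$. For $m\ge1$ the theorem now
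follows from \eqref{eq:Z2} and \eqref{eq:gronwall}.

Let $m=0$. Then $W^0_\tau=\av_s\sg_N$. The slow eigenvalues are $O(\mu k)$, so \eqref{eq:crude} gives
\[
\big|\pa_\tau\|S^\flat\|\big|\le C\mu\|W^1\|+\|\sg\|\le C\ep(1+K\delta)\|W\|+\|\sg\| .
\]
The weight $\vartheta=\sqrt K/(1+\sqrt{K\delta})$ satisfies
$K/\vartheta+\vartheta(1+K\delta)+|\vartheta_t|/\vartheta\le C\Upsilon$. Therefore the derivative of
$\mathcal Z+\vartheta\|S^\flat\|+\ep^{-1}\|W^0\|$ is bounded by $C\ep\Upsilon$ times that sum, plus
$\ep^{-2}\|\sg\|$. Now apply \eqref{eq:gronwall}.
\end{proof}

\subsection{Exact solutions}

\begin{thm}\label{thm:exact}
If $\nu$ is large, there is a function $U$ on $0\le\tau<\tau_*$ that satisfies \eqref{eq:varpi}, solves
\eqref{eq:flux} in $\mathcal K_3$, and satisfies $|\pa^\iota(U-U^a)|\le\Lambda^{-3}$ for $|\iota|\le n$.
\end{thm}

\begin{proof}
Let $\chi_1$ be a cutoff equal to $1$ on $\mathcal K_3$ and supported in $\mathcal K_{10}$, whose derivatives
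are bounded by powers of $\Lambda$. For small $d_0$, multiply it by a smooth function of $d/d_0$ that
vanishes for $d\le d_0$ and equals $1$ for $d\ge2d_0$. Solve
\[
U_\tau-JE'(U)=(1-\chi_1)\mathcal R
\]
backwards in time, with $U=U^a$ for $d\le d_0$. This system is symmetric hyperbolic in $Z=E'(U)$, so its
solution continues as long as it is bounded in $H^3$ and stays near $U_*$ \cite[Ch.~2]{Ma84}. The
$\zeta_1$ and $h$ components of $\mathcal R$ vanish, because $U^a$ satisfies \eqref{eq:varpi}. Hence $U$
satisfies \eqref{eq:varpi} as well, and $\dot U:=U-U^a$ lies in $\mathcal H$.

Put $\dot Z=Z-E'(U^a)$, so that $\dot U_\tau=J\dot Z-\chi_1\mathcal R$. Make the bootstrap assumption
\[
\sum_{|\iota|\le n+2}\|\pa^\iota\dot Z\|\le\Lambda^{-\nu/2}.
\]
Order the multi-indices by increasing length, and those of equal length by decreasing number of
$\tau$-derivatives. Let $\iota$ contain $m$ derivatives in $\tau$. Call a term lower if its norm is at most
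$\Lambda^{C-\nu}+\Lambda^C\sum\|\pa^{\iota'}\dot Z\|$, where the sum is over the $\iota'$ preceding $\iota$. The
derivatives of $\chi_1\mathcal R$ are lower. By Sobolev's inequality, so are the terms below that are at
least quadratic in $\dot Z$.

Applying $\pa^\iota$ to the equation gives
\[
H^{-1}\pa_\tau\pa^\iota\dot Z+(m+1)(H^{-1})_\tau\,\pa^\iota\dot Z=J\pa^\iota\dot Z+\text{lower terms}.
\]
Indeed, the remaining terms of top order have a spatial derivative on $H^{-1}$, and so one more
$\tau$-derivative on $\dot Z$. Let $W=\bH^{-1}\mathbb P\,\pa^\iota\dot Z$. The function $H^{-1}\pa^\iota\dot Z$
differs from $\pa^\iota\dot U\in\mathcal H$ by lower terms, and $\bH^{-1}\mathbb PH$ is a projection onto
$\mathcal H$. So $W$ differs from both by lower terms. Since $J\pa^\iota\dot Z=\cL W$, we get
\[
W_\tau=\cL W+m\sD W+\text{lower terms}.
\]
If $m\ge1$, then $\pa^\iota\dot U$ equals $J$ applied to a derivative of $\dot Z$ of order $|\iota|-1$, plus lower
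terms. As $\Pi_{\le1}J$ has norm at most $K^C$, the term $\Pi_{\le1}W$ is lower too.

Theorem~\ref{thm:lin} and induction on $\iota$ now give $\|\pa^\iota\dot Z\|\le\Lambda^{C-\nu}$, with $C$
independent of $\nu$ and $d_0$. For large $\nu$ this closes the bootstrap on $[0,\tau_*)$ and gives the
pointwise bounds. Finally let $d_0\to0$ along a convergent subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:U} and \eqref{eq:varpi}, $U(0)$ defines initial data $\vV^0\in H^n$ on the box, with
$\nabla\cdot\mathbf b^0=0$. By Theorem~\ref{thm:approx}(3), they differ by $o(1)$ in $C^n$ from the data of the
plane wave $U^f$. Hence $\|\vV^0\|_n\le C_1\eta$, with $C_1$ independent of $\eta$ and $T$.

Let $x_*$ be the limit of $x(\tau,s_*,\psi_*)$ as $\tau\to\tau_*$. Since $x-\psi$ has small gradient, the
region $|(s,x)-(s_*,x_*)|\le2d$ is contained in $\mathcal K_3$. There $U$ gives a classical solution of
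\eqref{eq:MHD}, all of whose characteristic speeds in fast time are less than $2$. By local uniqueness for
symmetric hyperbolic systems, the $H^n$ solution with data $\vV^0$ coincides with it in that region for as
long as both exist. By Theorems~\ref{thm:approx}(4) and~\ref{thm:exact}, the gradient of this solution is
unbounded there as $\tau\to\tau_*$. Therefore $T^*(\vV^0)\le t_*\le T$.

For integers $n\ge3$ and $i\ge1$, let $\mathcal G_{n,i}$ be the set of $L_2$ for which there exist
parameters and data satisfying
\[
\epM\le\tfrac1i,\qquad i\le\mu^{-1}\le\big(\log\tfrac1{\epM}\big)^{2+1/i},\qquad
\|\vV^0\|_n\le\tfrac1i,\qquad T^*(\vV^0)\le\tfrac1i .
\]
Given a rational $\alpha_*$, choose $\eta$ and $T$ small, and then let $\mu\to0$ along the sequence of
Lemma~\ref{lem:dioph}. By \eqref{eq:eps} and the above, $\mathcal G_{n,i}$ contains open intervals on which
$\alpha$ is arbitrarily close to $\alpha_*$. So the interior of $\mathcal G_{n,i}$ is dense. By Baire's theorem
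the intersection of all these interiors is a dense $G_\delta$ set, and it has the required properties.
\end{proof}

\appendix
\section{Derivation of the system in flux coordinates}\label{sec:deriv}

In fast time the momentum equation is $\rho Dv+\nabla q=B\cdot\nabla B$, where $D$ is the material derivative
and $q=\frac12|B|^2+\mu^2p$. For flows independent of $y'$, write $(B_s,B_x)=\alpha(\psi_x,-\psi_s)$ with
$D\psi=0$. In the coordinates $(\tau,s,\psi)$ we then have $h=x_\psi$, $\zeta_1=x_s$,
$v_x=x_\tau+v_sx_s$, and
\[
D=\pa_\tau+v_s\pa_s,\qquad B\cdot\nabla=\tfrac\alpha h\pa_s,\qquad\pa_x=h^{-1}\pa_\psi .
\]
Differentiating $E$ gives
\[
E_P=Nv_s,\quad E_M=(v_x,v_{y'})-v_s\zeta,\quad E_\zeta=\tfrac{\alpha^2}h\zeta-v_sM,\quad E_h=-q,\quad
E_N=v_sP-\tfrac12|v|^2+\mu^2\big(e+\tfrac p\rho\big).
\]
Thus \eqref{eq:varpi} holds, and implies the equation for $h$. Conservation of mass is the equation for
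$N$. Since $B/\rho=\alpha(\zeta_1,1,\zeta_2)/N$, the induction equation $D(B/\rho)=(B/\rho)\cdot\nabla v$ gives
the equations for $\zeta$. The $x$ and $y'$ components of the momentum equation, multiplied by $h$, are the
equations for $M$. Its component along $B$ is
\[
D(v\cdot B/\rho)=(B/\rho)\cdot\nabla\big(\tfrac12|v|^2-\mu^2(e+p/\rho)\big),
\]
which is the equation for $P$ because $v\cdot B/\rho=\alpha P/N$. All these steps are reversible when $h>0$.

\section{Correction at the singular point}\label{sec:jet}

Here $U$ and $s=\Phi+c_2\tau$ are the truncated expansions from the proof of Theorem~\ref{thm:approx},
regarded as smooth functions of $(\tau,a,\psi)$. With $Z=E'(U)$, the residual multiplied by $s_a$ is
\[
\mathcal F=s_a(U_\tau-J_2Z_\psi)-\mathsf NZ_a,\qquad\mathsf N=s_\tau H^{-1}+J_1-s_\psi J_2 .
\]
Call a quantity negligible if it is $O(\ep^{\nu'-C_\kappa})$ together with the finitely many derivatives that
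are used, where $C_\kappa$ is independent of $\nu'$. Call it flat if its Taylor series at $P_*$ vanishes to
the order required.

\begin{lem}\label{lem:jet}
Given $\kappa$, if $\nu'$ is large then $(s,U)$ can be changed by negligible terms so that $\mathcal F$
vanishes to order $\kappa$ at $P_*$, \eqref{eq:varpi} still holds, and $s$ is unchanged at $\tau=\tau_*$.
\end{lem}

\begin{proof}
At $P_*$ we have $s_a=0$, $s_\tau=c_2+O^*(\ep)\ne0$ and $|Z_a|\ge\ep^C$, while $\mathsf NZ_a$ is negligible.
By Lemma~\ref{lem:modes}, the seven eigenvalues of $H_*(J_1+lJ_2)$ are separated by at least $c\mu$ for every
$l$. Replacing $H_*$ by $H$ multiplies each of them by $1+O^*(\ep)$, by the min-max principle. So
$\mathsf N$ has one negligible eigenvalue, and the others are at least $\ep^C$ in absolute value.

Let $\mathcal D=d\varpi(\pa_\tau,\pa_\psi)$. For $j=0,1,\dots,\kappa+2$ in turn, we add to $(s,U)$ negligible
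homogeneous polynomials of degree $j+1$ centered at $P_*$. They will remove the Taylor terms of degree $j$
from $\mathcal F$ and from $\mathcal D|_{a=a_*}$.

For $j=0$, add a multiple of $\tau-\tau_*$ to $s$ to make $\mathsf N$ singular at $P_*$. Then add a multiple
of $a-a_*$ to $U$ to make $Z_a$ span the kernel. For $j\ge1$, corrections $(\dot s,\dot Z)$ change the term
of degree $j$ in $\mathcal F$ by
\[
-\dot s_\tau H^{-1}Z_a+\dot s_a(U_\tau-J_2Z_\psi)+\dot s_\psi J_2Z_a-\mathsf N\dot Z_a,
\]
with the coefficients frozen at $P_*$. The scalar product with $Z_a$ eliminates $\dot Z$. It leaves a
transport equation for $\dot s$ in which the coefficient of $\dot s_\tau$ is at least $\ep^C$ in absolute
value. We solve it with $\dot s=0$ at $\tau=\tau_*$. The other components then determine $\dot Z_a$.

For each $j\ge0$ we also add to $h$ a polynomial $\dot h(\tau,\psi)$ of degree $j+1$. This leaves the term of
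degree $j$ in $\mathcal F$ unchanged, and changes that of $\mathcal D$ by $\dot h_\tau$. So it can be chosen to
remove the latter on $a=a_*$.

The $\zeta_1$ and $h$ components of $\mathcal F$ are, up to sign, the coefficients of $d\varpi\wedge d\psi$ and
$d\varpi\wedge ds$. They are now flat. Since $ds\wedge d\psi\ne0$ at $P_*$, it follows that
$d\varpi=\mathcal D'\,ds\wedge d\psi$ up to flat terms, for some function $\mathcal D'$. As $d\varpi$ is closed,
the Taylor series of $\mathcal D'$ is a function of $(s,\psi)$. These are coordinates on $a=a_*$, where
$\mathcal D'=\mathcal D/s_\tau$ is flat. Hence $d\varpi$ is flat.

Multiply the polynomial corrections by a cutoff supported near $P_*$. It remains to make \eqref{eq:varpi}
exact again. For $|a-a_*|\le2$ define a new $x$ by $x_a=\zeta_1s_a$. On $a=a_*$ take it to be the old $x$
plus a cut-off negligible polynomial, chosen so that $dx-\varpi$ is flat. Join it to the old $x$ by a cutoff
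in $1\le|a-a_*|\le2$. In that region $s_a\ge c$ by Lemma~\ref{lem:red}(2), and we redefine
$\zeta_1=x_a/s_a$. Finally redefine $h$ and $M_1$ by
\[
h=x_\psi-\zeta_1s_\psi,\qquad E_{M_1}=x_\tau-\zeta_1s_\tau .
\]
These changes are negligible and flat, and they give $\varpi=dx$.
\end{proof}

\end{document}
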